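\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Ggeom}{{\rm Gal}_{\rm geom}(f)}
\newcommand{\Garith}{{\rm Gal}_{\rm arith}(f)}

\begin{document}

\title{Inertia groups and Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lukina classified the actions of the profinite iterated monodromy groups of quadratic polynomials into stable and wild ones. We give a short proof of this classification, with all of its finer statements, starting from three textbook facts about inertia groups. Wildness is detected by a single inertia generator at each vertex of the tree, and the stable actions are affine actions on the $2$-adic integers. Pink's description of the geometric group by recursive generators, which is part of the statement, is proved rather than quoted.
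\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The subject of this paper is the action of Galois groups on the tree of iterated preimages of a generic point under a quadratic polynomial. Lukina \cite{Lukina2021} classified these actions by their \emph{asymptotic discriminant}, and our purpose is to give a simpler proof of her classification. We begin with the notions needed to state it.

\medskip
Let $f$ be a quadratic polynomial over a number field $K$, and let $k$ be an algebraic closure of $K$. Let $t$ be transcendental over $k$, and let $\Omega$ be an algebraic closure of $k(t)$. The sets $f^{-n}(t) \subset \Omega$, $n \geq 0$, are the levels of a rooted binary tree $T$, in which the children of a vertex are its two preimages under $f$. The \emph{arithmetic} and the \emph{geometric iterated monodromy groups}
$$\Garith \supset \Ggeom$$
are the images in $\Aut(T)$ of $\Gal(\Omega/K(t))$ and $\Gal(\Omega/k(t))$ respectively. They are closed, and they act transitively on the Cantor set $\cP_2$ of infinite paths starting at the root. We write $U(v)$ for the set of paths through a vertex $v$. These sets form a basis of clopen sets, and their diameters tend to zero as the level of $v$ grows.

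\begin{defn}
The action of a group $G \subset \Aut(T)$ on $\cP_2$ is \emph{\bf locally quasi-analytic (LQA)} if, for some $\epsilon>0$, two elements of $G$ agree on an open set $U$ of diameter less than $\epsilon$ as soon as they agree on a non-empty open subset of $U$. The action of a closed transitive group, and its asymptotic discriminant, are called \emph{\bf stable} if the action is LQA, and \emph{\bf wild} if it is not.
\end{defn}

Given a closed transitive group and a path $\xi = (v_n)_{n \geq 0}$, let $\cD^n$ be the group obtained by restricting the stabilizer of $\xi$ to $U(v_n)$. A stable action has \emph{discriminant group} $D$ if $\cD^n \cong D$ for all large $n$.

\begin{defn}
An element $g \in \Aut(T)$ is \emph{\bf non-Hausdorff} if it fixes a path $\xi$ such that, for every neighborhood $W$ of $\xi$, the map $g$ is the identity on a non-empty open subset of $W$ but not on all of $W$.
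\end{defn}

Let $c$ be the critical point of $f$, and put $p_i = f^i(c)$ for $i \geq 0$. We assume that $P = \{p_i \mid i \geq 1\}$ is finite, with $r$ elements. Then $p_{r+1} = p_{s+1}$ for a unique $0 \leq s < r$. The critical orbit is \emph{strictly periodic} if $s=0$, and \emph{strictly pre-periodic} if $s>0$.

A \emph{labelling} is an isomorphism of $T$ with the tree of finite words in $0$ and $1$. On the latter tree, let $\sigma$ be the automorphism which changes the first digit of a word, and let $(g,h)$ be given by $0z \mapsto 0g(z)$ and $1z \mapsto 1h(z)$. Maps are composed from right to left. Define automorphisms $a_1,\ldots,a_r$ recursively by
\begin{align}\label{eq-gens}
a_1 = \begin{cases} (a_r,1)\sigma & \text{if } s=0,\\ \sigma & \text{if } s>0, \end{cases}
\qquad
a_{i+1} = \begin{cases} (a_i,1) & \text{if } i \ne s,\\ (a_s,a_r) & \text{if } i = s, \end{cases}
\qquad 1 \leq i < r.
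\end{align}
As in \cite{Lukina2021}, the discrete group which they generate is denoted by $\widetilde{G}_r$ if $s=0$, and by $\widetilde{H}_r$ if $s>0$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.5]{Lukina2021}}]\label{thm-geom}
The action of $\Ggeom$ on $\cP_2$ is stable if $(s,r)$ is $(0,1)$ or $(1,2)$, and it is wild in all other cases. In detail:
\begin{enumerate}
\item For $s=0$ and $r=1$, the action is LQA and its discriminant group is trivial.
\item For $s=0$ and $r \geq 2$, the action is not LQA, and $\Ggeom$ is conjugate in $\Aut(T)$ to the closure of $\widetilde{G}_r$. The group $\widetilde{G}_r$ has no non-Hausdorff elements, and its action is not LQA.
\item For $s>0$ and $r=2$, the action is LQA and its discriminant group is $\mZ/2\mZ$.
\item For $s>0$ and $r \geq 3$, the action is not LQA, and $\Ggeom$ is conjugate in $\Aut(T)$ to the closure of $\widetilde{H}_r$. The group $\widetilde{H}_r$ has non-Hausdorff elements, and its action is not LQA.
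\end{enumerate}
\end{thm}

Our proof gives the companion result for the arithmetic group at the same time.

\begin{thm}[{\cite[Theorem 1.9]{Lukina2021}}]\label{thm-arith}
If $(s,r)$ is $(0,1)$ or $(1,2)$, then the action of $\Garith$ on $\cP_2$ is stable and its discriminant group is infinite. In all other cases the action is wild.
\end{thm}

The proof in \cite{Lukina2021} starts from Pink's semirigidity theorems \cite[Theorems 2.4.1 and 3.4.1]{Pink2013}, which identify $\Ggeom$ with the closure of $\widetilde{G}_r$ or $\widetilde{H}_r$. These theorems were later reproved, and extended to unicritical polynomials, by Adams and Hyde \cite{AH2025}. Non-Hausdorff elements of $\widetilde{G}_r$ are excluded in \cite{Lukina2021} by combining three further results: the group is contracting \cite{Nekr}, certain elements of its nucleus are torsion \cite{Jones2015}, and the group is torsion free \cite{BN2008}. The stable cases are treated by computations with group chains, using Pink's results on normalizers for the arithmetic group. The statements about non-Hausdorff elements were extended to arbitrary kneading sequences in \cite{Lukina2023}.

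We use none of these results. There are three simplifications.

First, the division into stable and wild actions does not require knowing the group. Outside the two exceptional cases, some fibre of $f$ consists of a point in $P$ and a point not in $P$. The corresponding inertia generator is trivial on exactly one half of $U(v)$, and this holds at every vertex $v$. In the exceptional cases, the classical formulas for the preimages of $t$ show that the action is affine.

Second, a shortest counterexample argument shows that an element of $\widetilde{G}_r$ is the identity near each of its fixed points. Neither the nucleus nor torsion plays a role.

Third, to identify $\Ggeom$ one does not have to classify all solutions of \eqref{eq-gens} up to conjugacy, as semirigidity does. It is enough to choose a labelling and inertia generators together, so that \eqref{eq-gens} holds exactly. One induction does this for all $s$ and $r$.

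\medskip
Several ingredients have earlier sources. The shape of the inertia generators in Lemma \ref{lemma-loops} is recorded in the introduction of \cite{Pink2013}, and Peng \cite{Peng2026} uses a generator supported on half of the tree in a branching criterion for quadratic rational maps. The property of $\widetilde{G}_r$ which we prove is called \emph{regularity} by Nekrashevych, and is known for iterated monodromy groups of expanding coverings, see \cite[Section 2]{Nekr2026}. Our direct proof of it adapts the study of words whose length survives passing to sections, by Bartholdi and Nekrashevych \cite[Lemma 3.2]{BN2008}. The self-replication of $\widetilde{G}_r$ is also observed in \cite{BN2008}. Finally, Section \ref{sec-generators} keeps three ideas from Pink's proof: induction on the level, generation of a $2$-group by conjugates of its generators, and the use of a dihedral quotient in the pre-periodic case.

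Section \ref{sec-inertia} collects the facts about inertia. In Section \ref{sec-discr} we compute the asymptotic discriminant of both Galois groups, and Section \ref{sec-discrete} treats the discrete groups. In Section \ref{sec-generators} we identify $\Ggeom$ and assemble the proofs of the two theorems.

\section{Iterated monodromy groups and inertia}\label{sec-inertia}

After an affine change of coordinate over $K$, applied also to $t$, we may assume that $f(x) = x^2+\kappa$. Then $p_0 = 0$, and $f(x)=f(y)$ if and only if $y = \pm x$. The only coincidence among $p_1,\ldots,p_{r+1}$ is $p_{r+1} = p_{s+1}$. Hence $p_1,\ldots,p_{r-1}$ are non-zero, $0 \in P$ if and only if $s=0$, and
\begin{align}\label{eq-orbit}
p_r = -p_s, \qquad -p_i \notin P \ \text{ for } i \in J := \{1,\ldots,r\} \setminus \{s,r\}.
\end{align}
The set $J$ is empty exactly when $(s,r)$ is $(0,1)$ or $(1,2)$.

For a vertex $v$ of $T$, let $T_v$ be the subtree formed by $v$ and its iterated preimages. Put $\Pi_v = \Gal(\Omega/k(v))$, which is the stabilizer of $v$ in $\Pi_t$. By a \emph{place} we mean a place $\nu: \Omega \to k \cup \{\infty\}$ which is the identity on $k$. Its inertia group in $\Pi_v$ is
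$$I_v(\nu) = \{g \in \Pi_v \mid \nu \circ g = \nu\}.$$
We use three standard facts on ramification in characteristic zero. For the first two see \cite[Chapters I and IV]{Serre}. The third says that the affine line has no non-trivial connected unramified covers, and follows from the Riemann--Hurwitz formula.
\begin{enumerate}
\item[(I1)] For each $p \in k$, the places with $\nu(v)=p$ form a single $\Pi_v$-orbit. Their inertia groups are thus conjugate in $\Pi_v$, and they are isomorphic to $\widehat{\mZ}$.
\item[(I2)] If $f^n(w)=v$, then the length $[I_v(\nu):I_w(\nu)]$ of the $I_v(\nu)$-orbit of $w$ is the local degree of $f^n$ at $\nu(w)$.
\item[(I3)] The groups $I_v(\nu)$ with $\nu(v) \ne \infty$ generate a dense subgroup of $\Pi_v$.
\end{enumerate}

\begin{defn}
For $p \in k$, a \emph{\bf $p$-loop at $v$} is a topological generator of a group $I_v(\nu)$ with $\nu(v)=p$.
\end{defn}

\begin{lemma}\label{lemma-loops}
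Let $v$ be a vertex of $T$, with children $w$ and $-w$.
\begin{enumerate}
\item A $p$-loop at $v$ acts non-trivially on $T_v$ if and only if $p \in P$.
\item For $q \ne 0$, a $q$-loop at $w$ is also a $(-q)$-loop at $-w$ and an $f(q)$-loop at $v$.
\item The $p_1$-loops at $v$ exchange $w$ and $-w$, and their squares are exactly the $0$-loops at $w$.
\item If $g_i$ is a $p_i$-loop at $v$ for $1 \leq i \leq r$, then for every $n$ the elements $g_1,\ldots,g_r$ generate the group induced by $\Pi_v$ on the first $n$ levels of $T_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying $\nu$ to the factorization of $f^n(x)-v$, we see that $\nu$ maps $f^{-n}(v)$ onto $f^{-n}(p)$. By (I2), the loop moves a point of $f^{-n}(v)$ if and only if $p$ is a critical value of $f^n$, that is, one of $p_1,\ldots,p_n$.

(2) If $\nu(w)=q \ne 0$, then $I_w(\nu) = I_v(\nu) = I_{-w}(\nu)$ by (I2).

(3) We have $\nu(v)=p_1$ if and only if $\nu(w)=0$. In that case $I_w(\nu)$ has index $2$ in $I_v(\nu) \cong \widehat{\mZ}$, so squaring is an isomorphism $I_v(\nu) \to I_w(\nu)$.

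(4) By (I1), (I3) and (1), the induced group is generated by the conjugates of the $g_i$. It is a finite $2$-group, so each of its proper subgroups lies in a proper normal subgroup. Hence the $g_i$ generate it.
\end{proof}

\section{The asymptotic discriminant of the iterated monodromy groups}\label{sec-discr}

In this section we show that the actions of both Galois groups are wild exactly when the set $J$ in \eqref{eq-orbit} is non-empty.

\begin{prop}\label{prop-wild}
If $J \ne \emptyset$, then the actions of $\Ggeom$ and $\Garith$ are not LQA.
\end{prop}

\begin{proof}
Let $i \in J$, let $v$ be any vertex, with children $\pm w$, and let $g$ be a $p_i$-loop at $w$. Then $g$ is a $(-p_i)$-loop at $-w$. Since $p_i \in P$ and $-p_i \notin P$, Lemma \ref{lemma-loops}(1) shows that $g$ acts non-trivially on $T_w$ and trivially on $T_{-w}$. So $g$ agrees with the identity on $U(-w)$ but not on $U(v)$, and $U(v)$ can be taken arbitrarily small.
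\end{proof}

\begin{remark}
{\rm The same proof applies when $P$ is infinite, since then $-p_1 \notin P$.}
\end{remark}

\begin{prop}\label{prop-stable}
If $J = \emptyset$, then the actions of $\Ggeom$ and $\Garith$ are LQA. The discriminant group of $\Ggeom$ is trivial for $r=1$ and has order $2$ for $r=2$. The discriminant group of $\Garith$ is infinite.
\end{prop}

\begin{proof}
The equation $p_r=-p_s$ gives $f(x)=x^2$ for $r=1$, and $f(x)=x^2-2$ for $r=2$. Put $\pi(y)=y$ in the first case and $\pi(y)=y+y^{-1}$ in the second, so that $f(\pi(y)) = \pi(y^2)$. Choose $y_n \in \Omega$ and primitive $2^n$-th roots of unity $\zeta_n$ with
$$\pi(y_0)=t, \qquad y_{n+1}^2=y_n, \qquad \zeta_{n+1}^2=\zeta_n.$$
The elements $\pi(\zeta_n^j y_n)$, $j \in \mZ/2^n\mZ$, are distinct because $y_n \notin k$, so they form the $n$-th level of $T$. The map $f$ reduces $j$ modulo $2^{n-1}$. This identifies $\cP_2$ with the ring $\mZ_2$ of $2$-adic integers.

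Let $g \in \Gal(\Omega/K(t))$. Then $g(y_0) = y_0^{\varepsilon}$ with $\varepsilon = \pm 1$, where $\varepsilon=1$ if $r=1$. So there are $\beta \in \mZ_2$ and $\chi \in \mZ_2^\times$ with $g(y_n)^{\varepsilon} = \zeta_n^{\beta} y_n$ and $g(\zeta_n) = \zeta_n^{\chi}$ for all $n$. As $\pi(y) = \pi(y^\varepsilon)$, the element $g$ acts on $\mZ_2$ by
$$j \mapsto \varepsilon \chi j + \beta.$$
An affine map is determined by its values at two points. Hence both actions are LQA, and for each of them the discriminant group is the stabilizer of $0$.

The polynomials $x^{2^n}-y_0$ are irreducible over $k(y_0)$, so $\Gal(\Omega/k(y_0))$ induces all translations. The stabilizer of $0$ is therefore the group of all slopes $\varepsilon\chi$ which occur. For $\Ggeom$ we have $\chi=1$, and $\varepsilon=-1$ occurs when $r=2$, since $y_0$ and $y_0^{-1}$ are then conjugate over $k(t)$. For $\Garith$ infinitely many $\chi$ occur, since the degrees $[K(\zeta_n):K]$ are unbounded.
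\end{proof}

\section{Self-similar actions and non-Hausdorff elements}\label{sec-discrete}

In this section we work on the tree of words, and use only the recursion \eqref{eq-gens}. The \emph{section} $g|_u$ of an automorphism $g$ at a word $u$ is defined by $g(uz) = g(u)\,g|_u(z)$. It satisfies $(gh)|_u = g|_{h(u)}\,h|_u$.

\subsection{Strictly periodic case}

\begin{prop}\label{prop-periodic}
Let $s=0$ and $r \geq 2$.
\begin{enumerate}
\item The action of $\widetilde{G}_r$ is not LQA.
\item Every element of $\widetilde{G}_r$ is the identity near each path which it fixes. In particular, no element of $\widetilde{G}_r$ is non-Hausdorff.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $a_{i+1}=(a_i,1)$ and $a_1^2=(a_r,a_r)$, the homomorphism $g \mapsto g|_0$ maps the stabilizer of $0$ in $\widetilde{G}_r$ onto $\widetilde{G}_r$. So for every $n$ some element of $\widetilde{G}_r$ fixes $0^n$ and has section $a_2=(a_1,1)$ there. It is the identity on $U(0^n1)$ but not on $U(0^n)$.

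(2) The only non-trivial sections of the letters $a_i^{\pm 1}$ at $0$ and $1$ are
\begin{align}\label{eq-sections}
a_i^{\pm 1}|_0 = a_{i-1}^{\pm 1} \ \ (i \geq 2), \qquad a_1|_1 = a_r, \qquad a_1^{-1}|_0 = a_r^{-1}.
\end{align}
Call a product of letters \emph{bad} if it fixes some path $\xi$ and is not the identity near $\xi$. Suppose bad products exist. Among the shortest ones, choose $g = e_\ell \cdots e_1$ containing a letter $a_i^{\pm 1}$ with $i$ as small as possible. Let $x_0$ be the first digit of $\xi$ and put $x_j = e_j(x_{j-1})$, so that $x_\ell = x_0$. The product
$$g|_{x_0} = e_\ell|_{x_{\ell-1}} \cdots e_1|_{x_0}$$
is also bad, as one sees by deleting the first digit of $\xi$. By the minimality of $\ell$, all of its factors appear in \eqref{eq-sections}. If $i>1$, it contains $a_{i-1}^{\pm 1}$, contrary to the choice of $g$. So $i=1$, and since $a_1^{\pm 1}$ exchanges $0$ and $1$, some $x_j$ equals $1$.

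Read the indices modulo $\ell$. In \eqref{eq-sections}, the only letter applied to the digit $1$ is $a_1$, and the only letter producing the digit $1$ is $a_1^{-1}$. Hence $e_{j+1}=a_1$ and $e_j=a_1^{-1}$. Cancelling these letters, after a cyclic permutation if necessary, we obtain a shorter product which is conjugate to $g$, and so is bad. This is a contradiction.
\end{proof}

\subsection{Strictly pre-periodic case}

The element used here is the same as in \cite{Lukina2021}.

\begin{prop}\label{prop-preperiodic}
Let $s>0$ and $r \geq 3$. Then $a_r$ is non-Hausdorff, and the action of $\widetilde{H}_r$ is not LQA.
\end{prop}

\begin{proof}
By \eqref{eq-gens}, for $1 \leq j \leq r$ the element $a_r$ fixes $0^{r-j}$ and has section $a_j$ there. The case $j=1$ shows that $a_r \ne 1$. The case $j=i+1$, for some $i \in J$, shows that $a_r$ is the identity on $U(z)$, where $z = 0^{r-i-1}1$. The case $j=s+1$ shows that $a_r$ fixes $u = 0^{r-s-1}1$, with $a_r|_u=a_r$. Therefore $a_r$ fixes the path $uuu\cdots$, and for every $n$ it is the identity on $U(u^nz)$ but not on $U(u^n)$. Both claims follow.
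\end{proof}

\section{Generators of the geometric iterated monodromy group}\label{sec-generators}

It remains to relate $\Ggeom$ to the recursion \eqref{eq-gens}. Let $M_n$ be the finite group induced by $\langle a_1,\ldots,a_r\rangle$ on the words of length at most $n$. We denote an element and its restriction to a finite tree by the same symbol.

\begin{prop}\label{prop-labelling}
For every $n \geq 0$ there are a labelling of the first $n$ levels of $T$ and $p_i$-loops $g_i$ at $t$, $1 \leq i \leq r$, such that each $g_i$ acts on these levels as $a_i$.
\end{prop}

\begin{proof}
The case $n=0$ is trivial. Assume the statement for $n$, and let $\pm w$ be the children of $t$. The $k$-isomorphism $k(t) \to k(w)$ with $t \mapsto w$ extends to an automorphism of $\Omega$, which carries $T$ to $T_w$ and $p$-loops at $t$ to $p$-loops at $w$. So we can label the first $n$ levels of $T_w$ by the words $0z$, $|z| \leq n$, and find $p_i$-loops $h_i$ at $w$ with
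$$h_i(0z) = 0a_i(z), \qquad 1 \leq i \leq r.$$
By Lemma \ref{lemma-loops}(4), the group induced by $\Pi_w$ on these levels is $M_n$.

Any $p_1$-loop $\gamma$ at $t$ maps $T_w$ onto $T_{-w}$. It thus extends the labelling to the first $n+1$ levels of $T$, by the rule $1z := \gamma(0z)$. We put $g_1 = \gamma$, and $g_{i+1}=h_i$ for $1 \leq i<r$. By Lemma \ref{lemma-loops}(2), $h_i$ is a $p_{i+1}$-loop at $t$ and a $(-p_i)$-loop at $-w$. If $i \ne s$, then $-p_i \notin P$, so $h_i$ acts as $(a_i,1) = a_{i+1}$ for every choice of $\gamma$. We now choose $\gamma$ so that $g_1$ and $g_{s+1}$ also act as required.

\medskip
\emph{Strictly periodic case.} Here $h_r$ is a $0$-loop at $w$, so by Lemma \ref{lemma-loops}(3) we can choose $\gamma$ with $\gamma^2=h_r$. Then $\gamma(0z)=1z$ and $\gamma(1z)=0a_r(z)$. Thus $\gamma$ acts as $(a_r,1)\sigma=a_1$.

\medskip
\emph{Strictly pre-periodic case.} Here $0 \notin P$, so $\gamma^2$ is trivial on $T_w$ by Lemma \ref{lemma-loops}(1) and (3). Thus every $\gamma$ acts as $\sigma=a_1$ in the labelling which it defines. Start with any $\gamma$, and write $(a_s,b)$ for the action of $h_s$. We shall replace $\gamma$ by a conjugate so that $b$ becomes $a_r$.

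As $h_s$ is a $p_r$-loop at $-w$, its conjugate $\gamma^{-1}h_s\gamma$ is a $p_r$-loop at $w$, and this conjugate maps $0z$ to $0b(z)$. So $M_n = \langle a_1,\ldots,a_{r-1},b\rangle$ by Lemma \ref{lemma-loops}(4), and $\langle b \rangle$ is conjugate to $\langle a_r \rangle$ in $M_n$ by (I1). Induction on the level in \eqref{eq-gens} gives $a_i^2=1$ for all $i$. Hence $b^2=1$, and $b$ is conjugate to $a_r$ in $M_n$.

Let $N$ be the group of all $y \in M_n$ such that some element of $\Pi_t$ acts as $(y,1)$. It is normal in $M_n$ because $\Pi_w$ induces all of $M_n$, and it contains $a_i$ for $i \in J$. So $M_n/N$ is generated by $a_s$ and $b$, which have order at most $2$. Consequently every element of $M_n$ has the form $m$ or $mb$, where $m = y(ba_s)^j$ with $y \in N$ and $j \in \mZ$. In particular,
$$a_r = mbm^{-1} \quad \text{for some such } m = y(ba_s)^j.$$
The element $\rho = \sigma(a_s,b)$ satisfies $\sigma\rho\sigma = \rho^{-1}$ and $\rho^2 = (ba_s,(ba_s)^{-1})$. Therefore
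$$(y,1)\rho^j \cdot \sigma \cdot \rho^{-j}(y,1)^{-1} = (y,1)\,\rho^{2j}\,(1,y^{-1})\,\sigma = (m,m^{-1})\sigma.$$
Both $(y,1)$ and $\rho$ are induced by elements of $\Pi_t$. So a conjugate $\gamma'$ of $\gamma$ in $\Pi_t$, which is again a $p_1$-loop at $t$, acts as $(m,m^{-1})\sigma$. The labelling defined by $\gamma'$ gives the label $1z$ to the vertex previously labelled $1m^{-1}(z)$. In this labelling $h_s$ acts as $(a_s,mbm^{-1}) = (a_s,a_r) = a_{s+1}$.
\end{proof}

\begin{cor}[Pink]\label{cor-pink}
For a suitable labelling of $T$, the group $\Ggeom$ is the closure of $\langle a_1,\ldots,a_r\rangle$. Thus for any labelling the two groups are conjugate in $\Aut(T)$.
\end{cor}

\begin{proof}
Consider the labellings of the first $n$ levels of $T$ in which $\Ggeom$ induces $M_n$. They form a finite set, which is non-empty by Proposition \ref{prop-labelling} and Lemma \ref{lemma-loops}(4). These sets form an inverse system under restriction, so their inverse limit is non-empty. In the resulting labelling of $T$, the two closed groups agree on every finite level, and so they are equal.
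\end{proof}

\subsection{Proof of Theorems \ref{thm-geom} and \ref{thm-arith}}

Propositions \ref{prop-wild} and \ref{prop-stable} prove Theorem \ref{thm-arith}. They also prove statements (1) and (3) of Theorem \ref{thm-geom}, and the wildness of the action in (2) and (4). The conjugacy in (2) and (4) is Corollary \ref{cor-pink}. The assertions about $\widetilde{G}_r$ and $\widetilde{H}_r$ are Propositions \ref{prop-periodic} and \ref{prop-preperiodic}. \qed

\end{document}
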